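\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Cs}{C_{\rm sym}}
\newcommand{\Ca}{C_{\rm av}}

\begin{document}

\title{Uplink Downlink Rate Balancing in Large Cooperating Networks: Capacity to Within a Constant under Arbitrary Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cooperating cellular network can buy downlink rate by spending uplink rate on feedback. For an infinite planar network with path loss exponent $\alpha>2$, Bergel, Perets and Shamai showed that a feedback rate $F$ supports a downlink rate of about $(\alpha/2-1)\log F$ per user, and they left the optimal scaling open. We determine the capacity per user to within an additive constant. For SNR $\rho$, coherence block length $T$ and $F\ge1$, it equals
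\[
\log\left(1+\min\left\{\rho,\,(TF)^{\alpha/2-1}\right\}\right)+O(1).
\]
The constant depends only on $\alpha$ and on the regularity of the deployment, and the formula holds as soon as the number of users is at least of order $TF\log(2+\rho)$. The converse applies to all codes and to all interactive feedback strategies, in which a mobile may report any function of its channel gains and its past received symbols. In particular, a feedback rate proportional to $\log\rho$ yields a capacity of $(\alpha/2-1)\log\log\rho+O(1)$. Scalar channel quantization with scalar modulo precoding is within a constant of the best possible scheme.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Joint transmission from many base stations (BSs) can remove much of the interference that limits a cellular downlink. In a frequency division duplex network, the channel state information (CSI) needed for this purpose is sent by the mobiles over the uplink. An operator who wants to shift capacity from the uplink to the downlink therefore needs to know how much downlink rate a given feedback rate can buy.

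For a fixed number of antennas, a feedback rate that is logarithmic in the SNR preserves the full multiplexing gain \cite{jindal,caire}. Bergel, Perets and Shamai \cite{bps} turned this into a mechanism for balancing the two link directions, and later applied it to massive MIMO \cite{bps2}. They also considered an infinite network, in which each mobile hears all antennas and can describe only finitely many of them. Theorem~2 of \cite{bps} states that dirty paper coding with quantized CSI achieves rates $R_i$ with
\begin{equation}\label{e:bps}
\lim_{F\to\infty}\lim_{\rho\to\infty}\frac{R_i}{\log F}\ge\frac\alpha2-1,
\qquad
\lim_{\rho\to\infty}\frac{R_i}{\log\log\rho}\ge\frac\alpha2-1 .
\end{equation}
Here $F$ is the feedback rate, $\rho$ is the SNR and $\alpha$ is the path loss exponent. In the second bound the feedback takes a fixed fraction of the uplink. The optimality of these scalings is posed in \cite{bps} as an open question.

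The known converse results address other regimes. Lapidoth, Shamai and Wigger \cite{lsw} showed that finite precision CSI at the transmitter reduces the multiplexing gain. Davoodi and Jafar \cite{dj} proved that this gain collapses, and also obtained bounds for quantized feedback. Their method has been applied to cellular networks \cite{jc}. These works fix the number of users and neglect terms of size $o(\log\rho)$, whereas the entire rate in \eqref{e:bps} is of that size. Lozano, Heath and Andrews \cite{lha} studied the saturation of large networks whose \emph{receivers} must learn the channel, an effect that is absent from the model of \cite{bps}. Moreover, feedback need not be a timely description of the channel. Even outdated feedback can raise the multiplexing gain of a finite network \cite{mat}, so a complete converse should let the mobiles report on the signals they have received.

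In this work we prove such a converse for every $\alpha>2$. It shows that both inequalities in \eqref{e:bps} are equalities for the capacity. More precisely, we find the capacity to within an additive constant, jointly in the SNR, the feedback rate and the coherence block length, and for networks of finite size. The matching lower bound is a non-asymptotic version of the scheme of \cite{bps}. The new part is the upper bound.

The upper bound draws on several earlier ideas. Estimating the chance that two codewords look alike at a receiver is the central idea of \cite{dj}; we apply it to many samples from the receiver's posterior at once. The treatment of output feedback is a dependence balance argument in the spirit of Hekstra and Willems \cite{hw}. Side information is chosen by minimizing a penalized entropy functional, a device used in a different setting in \cite{ggmt}. Finally, we use Borell's reverse hypercontractivity \cite{borell} to limit beamforming from distant antennas. Related limits on finding correlations with little communication appear in \cite{hlps,st}, and \cite{st} also uses reverse hypercontractivity.

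Section~\ref{s:model} defines the network and the admissible codes. Section~\ref{s:results} states and discusses the results, Section~\ref{s:proof} proves them, and Section~\ref{s:conc} concludes. Two entropy estimates are proved in the appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{System model \& Preliminaries}\label{s:model}

A planar network has $N$ single antenna mobiles and $M\ge N$ fully cooperating BS antennas. Let $d_{i,j}$ be the distance between mobile $i$ and antenna $j$. We assume that for some constant $b\ge1$:
\begin{enumerate}
\item the mobiles lie in a square of area at most $bN$;
\item every unit square contains at most $b$ mobiles and at most $b$ antennas;
\item $d_{i,j}\ge1/b$ for all $i,j$, and the antennas can be numbered so that $d_{i,i}\le b$ for all $i\le N$.
\end{enumerate}
The usual square and hexagonal layouts satisfy these conditions. Some condition like the first is necessary for a converse, since widely separated cells do not interfere. The average channel gains are $\sigma_{i,j}^2=d_{i,j}^{-\alpha}$ with $\alpha>2$, and we put
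\[
\beta=\alpha/2-1 .
\]
The letter $c$ denotes a positive constant that depends only on $\alpha$ and $b$ and may change between occurrences. Logarithms are natural and rates are in nats. Counting antennas or mobiles in annuli gives, for every $\lambda>0$,
\begin{equation}\label{e:geom}
\#\{j:d_{i,j}^2\le\lambda\}\le c\lambda,\qquad
\sum_{j:\,d_{i,j}^2>\lambda}\sigma_{i,j}^2\le c\lambda^{-\beta},\qquad
\sum_j\sigma_{i,j}^2\le c,\qquad \sum_i\sigma_{i,j}^2\le c .
\end{equation}

The channel is the Rayleigh block fading channel of \cite{bps}. A code spans $n$ blocks of $T$ symbols. In block $t$ the antennas transmit $X_t\in\mathbb C^{M\times T}$ and mobile $i$ receives the row vector
\begin{equation}
y_{i,t}=h_{i,t}X_t+z_{i,t}.
\end{equation}
Here $h_{i,t}\sim\mathcal{CN}(0,\Sigma_i)$ with $\Sigma_i=\operatorname{diag}(\sigma_{i,1}^2,\dots,\sigma_{i,M}^2)$, and $z_{i,t}\sim\mathcal{CN}(0,I_T)$. All these vectors are independent. The power constraint is
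\begin{equation}\label{e:power}
\sum_{t=1}^nE\|X_t\|^2\le nTN\rho ,
\end{equation}
where $\|\cdot\|$ is the Euclidean (Frobenius) norm. Omitting the index $t$ denotes the collection over all blocks. We write $\omega_i=(h_i,z_i)$, and $\Hm$ for the collection of all channel gains.

The messages $W=(W_1,\dots,W_N)$ are uniform, mutually independent, and independent of the channels and noises. Mobile $i$ knows $h_i$, even in advance. Before each channel use it sends a discrete feedback symbol, which may be \emph{any} function of $h_i$ and of the symbols it has received so far. Its whole feedback sequence is $Q_i$, and $Q=(Q_1,\dots,Q_N)$. Each transmitted vector is a function of $W$ and of all feedback sent so far. Mobile $i$ decodes $W_i$ from $(h_i,y_i)$. With $\Ent$ denoting entropy, the feedback constraint is
\begin{equation}\label{e:fb}
\sum_{i=1}^NB_i\le nTNF,\qquad B_i=\Ent(Q_i).
\end{equation}
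Thus $F$ is the average feedback rate per mobile and symbol. Variable length coding, quantization across blocks, and any division of the budget over mobiles and time are allowed. All terminals may share randomness that is independent of the messages, channels and noises. In that case the entropies in \eqref{e:fb} are conditioned on it.

Rates $R_1,\dots,R_N$ per symbol are achievable if the error probabilities can be made to vanish as $n\to\infty$. Let $\Cs$ be the supremum of $\min_iR_i$, and $\Ca$ the supremum of $\frac1N\sum_iR_i$, over achievable rates. Clearly $\Cs\le\Ca$.

We record two consequences of causality for codes without shared randomness. Let
\[
S=(W,Q)
\]
be the final knowledge of the BSs. It has finite entropy and determines every $X_t$. Take a set $\A$ of mobiles, and fix $W$ and all $\omega_j$ with $j\notin\A$. By induction on time, a candidate value $q$ of $Q_\A=(Q_i)_{i\in\A}$ determines the feedback of the other mobiles, and hence determines $S$ and the transmitted signal $X(q)$. For $\A=\{i\}$ this gives
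\begin{equation}\label{e:leak}
I(\omega_i;S)\le B_i .
\end{equation}
The same induction shows that $Q_\A=q$ if and only if each $i\in\A$ would send $q_i$ on receiving $X(q)$ through its own channel and noise. Therefore
\begin{equation}\label{e:rect}
\{(\omega_i)_{i\in\A}:Q_\A=q\}\ \text{is a product set.}
\end{equation}
This is the rectangle property of communication protocols \cite{kn}.

We write $\ent$ for differential entropy, and use the Gibbs inequality for the relative entropy,
\begin{equation}\label{e:gibbs}
D_{\rm KL}(P\|P')\ge E_P[f]-\log E_{P'}[e^f].
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uplink-Downlink rate tradeoff}\label{s:results}

Define
\begin{equation}
m=\lceil1+F\rceil,\qquad K=mT,\qquad
C^*=\log\left(1+\min\{\rho,(TF)^\beta\}\right).
\end{equation}
For $F\ge1$ we have $TF\le K\le3TF$, so $K$ measures the feedback of one mobile in one block.

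\begin{theorem}[Upper bound for arbitrary feedback]\label{t:upper}
For all $N,T\ge1$, $\rho>0$ and $F\ge0$,
\begin{equation}\label{e:upper}
\Ca\le\min\left\{\log(1+\rho),\ \beta\log K+c\,\frac KN\big(1+\log(1+N\rho)\big)\right\}+c .
\end{equation}
If each $Q_i$ is restricted to depend only on $h_i$, the bound holds even when every decoder is given all of $\Hm$.
\end{theorem}

\begin{theorem}[Capacity to within a constant]\label{t:cap}
If $F\ge1$ and $N\ge K\log(2+\rho)$, then
\begin{equation}\label{e:cap}
C^*-c\ \le\ \Cs\ \le\ \Ca\ \le\ C^*+c .
\end{equation}
For $0\le F<1$ the same holds with $\beta\log T$ added on the right. The lower bound holds for all $N$ and $F$, and is achieved by scalar quantization of the current channel gains.
\end{theorem}
\begin{IEEEproof}[Proof of theorems] The proofs are given in Section~\ref{s:proof}.\end{IEEEproof}

To compare with \eqref{e:bps}, take a sequence of networks with $N\to\infty$ and a common $b$. Let $C_\infty(\rho,F)$ be the upper or lower limit of either $\Cs$ or $\Ca$. The following is immediate from Theorem~\ref{t:cap}.

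\begin{corollary}[Infinite network]\label{c:inf}
For fixed $T$, $C_\infty(\rho,F)=C^*+O(1)$ uniformly over all $\rho>0$ and $F\ge0$. In particular:
\begin{enumerate}
\item $\lim_{\rho\to\infty}C_\infty(\rho,F)=\left(\frac\alpha2-1\right)\log(1+F)+O(1)$.
\item If $F=\Theta(\log\rho)$ as $\rho\to\infty$, then $C_\infty=\left(\frac\alpha2-1\right)\log\log\rho+O(1)$.
\item $C_\infty\ge\log\rho-O(1)$ as $\rho\to\infty$ if and only if $F=\Omega(\rho^{2/(\alpha-2)})$.
\end{enumerate}
\end{corollary}

The second case is the one in which feedback takes a fixed fraction of an uplink whose rate grows as $\log\rho$. The first two statements thus settle the question of \cite{bps}, including the coefficient $\alpha/2-1$, and leave only a bounded error. The third shows that a bounded loss relative to perfect CSI costs a feedback rate polynomial in the SNR. For $\alpha=4$ the required rate is linear in $\rho$, and for $\alpha=3$ it is quadratic.

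The formula has a simple interpretation. A mobile that spends $K$ nats per block can describe about $K$ antennas, and the remaining antennas leave interference at relative power $K^{-\beta}$. Theorem~\ref{t:upper} says that this interference floor cannot be avoided. Structured codes, interference alignment, user selection and retransmission based on reported outputs together gain at most a constant per user.

The upper bound has to concern the average rate, because a mobile that is served alone obtains about $\log\rho$. For the same reason \eqref{e:upper} must contain a term that grows with $\rho$ when $N$ is fixed. That term is bounded once $N$ reaches the order of $K\log\rho$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems \ref{t:upper} and \ref{t:cap}}\label{s:proof}

We first describe the quantization and transmission schemes that give the lower bound. We then introduce the side information used in the converse and derive the upper bound.

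\subsection{Channel quantization scheme}

We follow the allocation of \cite{bps}, in which all reported gains have the same quantization step. Each block is treated separately and its index is omitted. Fix $\lambda\ge b^2$ and set $\Delta=\lambda^{-\alpha/4}$. Let $\varphi_{i,j}$ be shared independent random phases, uniform on the unit circle. For each $j$ with $d_{i,j}^2\le\lambda$, mobile $i$ reports the floors of the real and imaginary parts of $\varphi_{i,j}h_{i,j}/\Delta$.

These gains have $\sigma_{i,j}\ge\Delta$. Each reported integer thus has mean absolute value at most $c\sigma_{i,j}/\Delta$, and entropy at most $\log(\sigma_{i,j}/\Delta)+c$. By \eqref{e:geom}, the feedback entropy per block is at most
\[
\sum_{j:\,d_{i,j}^2\le\lambda}\left(\frac\alpha2\log\frac\lambda{d_{i,j}^2}+c\right)
\le c\lambda+\frac\alpha2\int_0^\lambda\#\{j:d_{i,j}^2\le u\}\frac{du}u\le c_1\lambda
\]
for some $c_1=c_1(\alpha,b)$. We choose $\lambda=TF/c_1$. If this is smaller than $b^2$, then $C^*\le c$ and there is nothing to prove.

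Let $\hat H=(\hat h_{i,j})$ be the conditional mean of the channel matrix given the reports and the phases. Under this conditioning the errors $h_{i,j}-\hat h_{i,j}$ are independent with zero mean. For each $i$, their variances sum to at most
\begin{equation}\label{e:err}
c\lambda\Delta^2+c\lambda^{-\beta}\le c\lambda^{-\beta}.
\end{equation}

The entries of $\hat H$ are independent and circularly symmetric. The sign of $\re(\varphi_{i,i}h_{i,i})$ is constant on each quantization cell, so $|\hat h_{i,i}|$ is at least the conditional mean of $|\re(\varphi_{i,i}h_{i,i})|$. Since $d_{i,i}\le b$, Jensen's inequality gives $E\log|\hat h_{i,i}|\ge-c$.

For a set $\A$ of mobiles, let $\hat H_\A$ consist of the rows in $\A$ and let $\hat H_{\A,\A}$ be the principal submatrix. The determinant of the latter is affine in each diagonal entry. Also, $E\log|\varphi u+v|\ge\log|u|$ for a uniform phase $\varphi$ and fixed $u,v$. Removing one index at a time, and using the Cauchy--Binet formula, we obtain
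\begin{equation}\label{e:det}
E\log\det(\hat H_\A\hat H_\A^H)\ge E\log|\det\hat H_{\A,\A}|^2\ge\sum_{i\in\A}E\log|\hat h_{i,i}|^2\ge-c|\A| .
\end{equation}

\subsection{Downlink transmission scheme}

Order the mobiles and write $\hat H=LO$, where $L$ is lower triangular and $OO^H=I_N$. Let $\ell_i>0$ be the diagonal entry of $L$ belonging to mobile $i$. The sum of $E\log\ell_i^2$ over an initial segment $\A$ of the order is the left side of \eqref{e:det}. Given weights $w_i\ge0$, order the mobiles by decreasing weight. Summation by parts then gives $\sum_iw_iE\log\ell_i^2\ge-c\sum_iw_i$.

By the minimax theorem there is therefore a random order, independent of $\hat H$, for which $E\log\ell_i^2\ge-c$ for every $i$. We draw such an order independently in each block. Since $E\ell_i^2\le\sum_j\sigma_{i,j}^2\le c$, we also have $E\max\{0,-\log\ell_i\}\le c$. Let $\nu_i$ be the least nonnegative integer such that $\gamma_i=2^{-\nu_i}\le\ell_i$. Then $E\nu_i\le c$, and hence $\Ent(\nu_i)\le c$.

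We use Tomlinson--Harashima precoding \cite{tom,hm}. Let $\mathcal V\subset\mathbb C$ be the centered unit square, and let $[\cdot]$ denote reduction to $\mathcal V$ modulo the Gaussian integers. The codebooks are drawn independently, with i.i.d. symbols uniform on $\mathcal V$. To send the symbols $u_1,\dots,u_N$, the BSs compute, in the chosen order,
\[
s_i=\frac{\gamma_i}{\ell_i}\Big[u_i-\gamma_i^{-1}\sum_{j<i}L_{i,j}s_j\Big],
\qquad x=\sqrt\rho\,O^Hs .
\]
Given the reports, phases and order, the $s_i$ are independent, with zero mean and variance at most $1$. So \eqref{e:power} holds, and each antenna has conditional power at most $\rho$. Mobile $i$ receives a symbol $y_i$ with
\[
\left[\frac{y_i}{\gamma_i\sqrt\rho}\right]=[u_i+e_i],
\qquad E\big[|e_i|^2\,\big|\,\nu_i\big]\le4^{\nu_i}\left(\rho^{-1}+c\lambda^{-\beta}\right),
\]
where we used \eqref{e:err}.

Now let $u_i$ and $y_i$ denote the $T$ symbols of a block. The mobile does not know $\nu_i$, but this costs at most $\Ent(\nu_i)$. As $\ent(u_i)=0$ and $|[e]|\le|e|$, the Gaussian bound on entropy gives
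\[
I(u_i;y_i)\ge-\ent(u_i|y_i,\nu_i)-\Ent(\nu_i)\ge-T\log\left(\rho^{-1}+\lambda^{-\beta}\right)-cT .
\]
The channel from $u_i$ to $y_i$ is memoryless across blocks. Hence all mobiles simultaneously achieve $\max\{0,\log\min\{\rho,(TF)^\beta\}-c\}$. This proves $\Cs\ge C^*-c$.

\subsection{Clusters and side information}

For the converse, consider a code without shared randomness; this restriction is removed after \eqref{e:final}. We will visit clusters of mobiles along a path and reveal their messages. Along the way we track how much uncertainty about the transmitted signal remains near the current cluster. At each step we also reveal any information that removes much of this uncertainty at low cost. What is left is spread over too many directions for the feedback to cancel it.

Cover the square containing the mobiles by a square grid of $k_0$ squares of side $\sqrt K$, with
\begin{equation}\label{e:k0}
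Kk_0\le c(N+K).
\end{equation}
Number the squares so that consecutive ones share a side. They partition the mobiles into clusters $\A_k$ of sizes $N_k\le cK$. Let $r_{k,j}$ be the distance from the center of square $k$ to antenna $j$, and define
\[
D_k=\operatorname{diag}\left((\sqrt K+r_{k,j})^{-\alpha}\right)_{j\le M}.
\]
The triangle inequality gives
\begin{equation}\label{e:D}
D_k\preceq I,\qquad D_k\preceq\Sigma_i\quad(i\in\A_k),\qquad D_{k+1}\preceq2^\alpha D_k .
\end{equation}

A \emph{state} is a random vector $U$ that is a function of $S$ and of a random seed independent of $(W,\omega_1,\dots,\omega_N)$. An \emph{extension} of $U$ is a state $(U,G)$, where $G$ is generated from $(S,U)$ with a fresh seed. For a state $U$, put $\bar X_t=E[X_t|U]$ and
\begin{align}
C_{k,t}(U)&=I_T+E\left[(X_t-\bar X_t)^HD_k(X_t-\bar X_t)\,\middle|\,U\right],\label{e:C}\\
\Phi_k(U)&=\sum_{t=1}^nE\log\det C_{k,t}(U).
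\end{align}
Replacing $\bar X_t$ in \eqref{e:C} by another function of $U$ can only increase the matrix. Together with the concavity of $\log\det$, this shows that extending a state cannot increase $\Phi_k$. From \eqref{e:power} and \eqref{e:D} we also get
\begin{equation}\label{e:Phi}
0\le\Phi_k(U)\le nT\log(1+N\rho),\qquad
\Phi_{k+1}(U)\le\Phi_k(U)+nT\alpha\log2 .
\end{equation}

We call $U$ \emph{$k$-stable} if every extension satisfies
\begin{equation}\label{e:stable}
\Phi_k(U)\le\Phi_k(U,G)+\frac{I(S;G|U)}{6K}+1 .
\end{equation}
Every state $U$ has a $k$-stable extension $(U,G)$ such that
\begin{equation}\label{e:cost}
I(S;G|U)\le6K\big(\Phi_k(U)-\Phi_k(U,G)\big).
\end{equation}
Indeed, consider the nonnegative functional $G\mapsto\Phi_k(U,G)+I(S;G|U)/(6K)$. Choose $G$ whose value is within $1$ of the infimum and is no larger than the value of a constant $G$. The second property is \eqref{e:cost}. The first, with the chain rule, says that $(U,G)$ is $k$-stable.

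The potential $\Phi_k$ controls the following two measures of what mobile $i$ observes:
\begin{equation}
a_i(U)=\ent(y_i|h_i,U)-\ent(z_i),\qquad
J_i(U)=I(S;h_i,y_i|U,Q_i).
\end{equation}

\begin{lemma}\label{l:up}
For every state $U$ and every $k$,
\[
\sum_{i\in\A_k}a_i(U)\le N_k\Phi_k(U)+nT\left(N_k\beta\log K+cK\right)+\frac cm\sum_{i\in\A_k}B_i .
\]
\end{lemma}

\begin{lemma}\label{l:low}
If $U$ is $k$-stable and $i\in\A_k$, then
\[
J_i(U)\ge\Phi_k(U)-17nT-\frac{2B_i}m .
\]
\end{lemma}
\begin{IEEEproof}[Proof of lemmas] See Appendices~\ref{a:up} and~\ref{a:low}.\end{IEEEproof}

We also need the relation between the two measures. The feedback $Q_i$ is a function of $S$ and also a function of $(h_i,y_i)$, so $J_i(U)=I(S;h_i,y_i|U)-\Ent(Q_i|U)$. Given $S$, the map $(h_i,z_i)\mapsto(h_i,y_i)$ preserves volume, so $\ent(h_i,y_i|S,U)=\ent(\omega_i)-I(\omega_i;S)$. Therefore
\begin{equation}\label{e:id}
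J_i(U)=a_i(U)-I(h_i;U)+I(\omega_i;S)-\Ent(Q_i|U).
\end{equation}
All terms are finite, because $\Ent(S)$ and the transmitted power are finite.

\subsection{Rate upper bound}

\subsubsection{The feedback limited bound}
Let $U_0$ be constant. For $k=1,\dots,k_0$, let $U_k=(U_{k-1},W_{\A_k},G_k)$ be a $k$-stable extension of $(U_{k-1},W_{\A_k})$ satisfying \eqref{e:cost}. Put $\delta_k=\Phi_k(U_{k-1})-\Phi_k(U_k)\ge0$. Then \eqref{e:cost} gives the first inequality below, and telescoping with \eqref{e:Phi} gives the second:
\begin{equation}\label{e:tel}
I(S;G_k|U_{k-1},W_{\A_k})\le6K\delta_k,\qquad
\sum_k\delta_k\le nT\big(\log(1+N\rho)+k_0\alpha\log2\big).
\end{equation}
By the chain rule,
\begin{equation}\label{e:chain}
I(S;U_{k_0}|U_0)\le\sum_k\sum_{i\in\A_k}\Ent(W_i|U_{k-1})+6K\sum_k\delta_k .
\end{equation}

Write $\varepsilon_i=\Ent(W_i|h_i,y_i)$. For $i\in\A_k$ the state $U_k$ contains $W_i$, so
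\begin{align}
\Ent(W_i|U_{k-1})
&\le\varepsilon_i+\ent(h_i,y_i|U_{k-1})-\ent(h_i,y_i|U_k)\nonumber\\
&\le\varepsilon_i+a_i(U_{k-1})-a_i(U_k)+I(h_i;U_k)\nonumber\\
&=\varepsilon_i+a_i(U_{k-1})-J_i(U_k)+I(\omega_i;S)-\Ent(Q_i|U_k),\label{e:one}
\end{align}
where the last step is \eqref{e:id}.

Each of the last two terms can be as large as $B_i$, but their total difference is controlled. The $\omega_i$ are independent of each other and of $W$, so
\[
\sum_iI(\omega_i;S)\le I(\omega_1,\dots,\omega_N;S)\le\Ent(Q|W)=\Ent(S)-\Ent(W).
\]
The state $U_{k_0}$ contains $W$ and every $U_k$, so
\[
\sum_k\sum_{i\in\A_k}\Ent(Q_i|U_k)\ge\Ent(Q|U_{k_0})=\Ent(S|U_{k_0}).
\]
The total difference is thus at most $I(S;U_{k_0})-\Ent(W)$. When \eqref{e:one} is substituted in \eqref{e:chain}, the term $I(S;U_{k_0})$ cancels and we are left with
\begin{equation}\label{e:master}
\Ent(W)\le\sum_i\varepsilon_i+\sum_k\sum_{i\in\A_k}\big(a_i(U_{k-1})-J_i(U_k)\big)+6K\sum_k\delta_k .
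\end{equation}

By Lemmas~\ref{l:up} and~\ref{l:low}, the inner sum for cluster $k$ is at most
\[
N_k\delta_k+nT(N_k\beta\log K+cK)+\frac cm\sum_{i\in\A_k}B_i .
\]
Using $N_k\le cK$, \eqref{e:k0} and \eqref{e:tel}, we conclude that
\begin{equation}\label{e:final}
\Ent(W)\le\sum_i\varepsilon_i+nT\Big(N\beta\log K+c(N+K)+cK\log(1+N\rho)\Big)+\frac cm\sum_iB_i .
\end{equation}
So far \eqref{e:fb} was used only to ensure that the $B_i$ are finite. For fixed $m$, the right side of \eqref{e:final} is affine in $\varepsilon_i$ and $B_i$ and concave in $\rho$. Conditioning on shared randomness and averaging therefore extends \eqref{e:final} to all codes. Finally, \eqref{e:fb} gives $\sum_iB_i/m\le nTN$, and Fano's inequality gives $\varepsilon_i=o(n)$. Dividing by $nTN$ proves the second bound in \eqref{e:upper}.

\subsubsection{Decoders that know all channel gains}
Suppose that $Q_i$ depends only on $h_i$. Repeat the construction starting from $U_0=Q$. Given $Q$, the channels and noises are independent of $(S,U_k)$. Hence $I(\omega_i;S)=I(h_i;U_k)$, and \eqref{e:id} becomes $J_i(U_k)=a_i(U_k)$. For $i\in\A_k$,
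\[
\Ent(W_i|U_{k-1})=\Ent(W_i|h_i,U_{k-1})\le\Ent(W_i|h_i,y_i,Q)+a_i(U_{k-1})-J_i(U_k).
\]
Given $Q$, the channels of the other mobiles are independent of $(W,h_i,y_i)$. The first term on the right thus equals $\Ent(W_i|\Hm,y_i)$. The left side of \eqref{e:chain} is now $\Ent(W)$. So \eqref{e:master} holds with $\varepsilon_i=\Ent(W_i|\Hm,y_i)$, and the rest of the argument is unchanged.

\subsubsection{The power limited bound}
Let the mobiles decode jointly and know $\Hm$. Given $W$, $\Hm$, the shared randomness and the past outputs, the current input $x$ is determined. One channel use therefore contributes at most $E\log\det(I+HPH^H)$ to the mutual information, where $H$ is the current channel matrix and $P=E[xx^H|\Hm]$. Write $H=A^{1/2}O$ with $A=HH^H$ and $OO^H=I_N$, and put $P'=OPO^H$. Then
\[
\det(I+AP')\le\det\big(I+(I+A)P'\big)\le\det(I+A)\det(I+P').
\]
Hadamard's inequality, Jensen's inequality and \eqref{e:geom} give $E\log\det(I+A)\le cN$. Also, $\log\det(I+P')\le N\log(1+\tr P/N)$. Averaging under \eqref{e:power} yields $\Ca\le\log(1+\rho)+c$. This completes the proof of Theorem~\ref{t:upper}.

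\subsubsection{The upper bound of Theorem~\ref{t:cap}}
Assume $N\ge K\log(2+\rho)$. If $\rho>K^\beta$, then
\[
\frac KN\big(1+\log(1+N\rho)\big)\le\frac KN\left(1+\log\frac NK+\frac{\log\rho}\beta+\log(1+\rho)\right)\le c .
\]
If $\rho\le K^\beta$, we use the power limited bound. In both cases $\Ca\le\log(1+\min\{\rho,K^\beta\})+c$. It remains to note that $K\le3TF$ for $F\ge1$ and $K\le2T$ for $F<1$. \hfill$\blacksquare$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{s:conc}

We determined, to within a constant per user, the downlink rate that a large cooperating network can obtain from a given feedback rate. The logarithmic and doubly logarithmic laws of \cite{bps} are optimal, together with their coefficient, for every path loss exponent above $2$. They remain optimal when the mobiles report interactively on their received signals. Scalar quantization of the strongest channel gains is enough to reach them.

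Several finer questions are not answered here. Our constants are not optimized, and the limit of $C_\infty-\beta\log(TF)$ at high SNR and high feedback rate, if it exists, is unknown. For $F<1$ our gap is bounded for each $T$, but we have not shown that it is bounded uniformly in $T$. Finally, the converse allows either output feedback or free knowledge of all channel gains at the decoders. It does not cover the two together, although any channel knowledge that the BSs distribute over the downlink is included in the model.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendices
\section{Proof of Lemma \ref{l:up}}\label{a:up}

Feedback makes the input depend on the channel, so we must limit the beamforming gain. For nearby antennas it is enough to count dimensions. For distant antennas, whose number is unbounded, we show that limited feedback cannot find one beam that is strong at most mobiles of the cluster.

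We use the Gaussian reverse hypercontractive inequality of Borell \cite{borell} (see also \cite{mos}). Let $\xi,\zeta$ be independent with the standard Gaussian law $\mu$, let $0<\theta<1$, and for positive $f$ put $\mathcal Tf(\xi)=E[f(\sqrt\theta\,\xi+\sqrt{1-\theta}\,\zeta)|\xi]$. Then $\|\mathcal Tf\|_q\ge\|f\|_p$ whenever $q<p<1$ and $\theta\le(1-p)/(1-q)$, where $\|f\|_0=\exp E\log f$. Take $q=0$ and $p=1-\theta$, and let $f$ decrease to the indicator of a measurable set $A$. This gives
\begin{equation}\label{e:borell}
E\log\Pr\left(\sqrt\theta\,\xi+\sqrt{1-\theta}\,\zeta\in A\,\middle|\,\xi\right)\ge\frac{\log\mu(A)}{1-\theta}.
\end{equation}

\begin{lemma}\label{l:rect}
Let $g_1,\dots,g_r$ be independent $\mathcal{CN}(0,I_d)$ vectors and let $\tau\ge r$. Let $\Pi$ be a discrete function of $(g_1,\dots,g_r)$ with finite entropy, whose level sets are product sets. Let $\mathcal E$ be a finite family of $r$-tuples of diagonal matrices with entries of modulus at most $1$. Suppose that $\Lambda=(\Lambda_1,\dots,\Lambda_r)\in\mathcal E$ and $v\in\mathbb C^d$ are functions of $\Pi$, with $E\|v\|^2<\infty$. Then
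\[
2E\re\sum_ig_i^H\Lambda_iv\le\frac{\Ent(\Pi)}\tau+\log|\mathcal E|+2\tau E\|v\|^2 .
\]
\end{lemma}

\begin{IEEEproof}
Put $\theta=1/(\tau+1)$ and $\kappa=1/(1-\theta)=1+1/\tau$. Let $P$ be the law of $(g_i)$. For $\Lambda\in\mathcal E$, let $P_\Lambda$ be the joint law of the vectors
\[
\sqrt\theta\,\xi_i+\sqrt{1-\theta}\,\zeta_i,\qquad
\xi_i=\Lambda_i\xi+(I-\Lambda_i\Lambda_i^H)^{1/2}\zeta_i',\qquad i\le r,
\]
where $\xi,\zeta_i,\zeta_i'$ are independent standard Gaussian vectors. The $r$ vectors are independent given $\xi$, and each $\xi_i$ is standard Gaussian.

Fix a level set $A=\prod_iA_i$ with $P(A)>0$, together with its values of $\Lambda$ and $v$. Put $u=v/\kappa$ and $\hat g_i=E[g_i|A]$. Shifting the mean of $\xi$ by $u/\sqrt\theta$ costs $\|u\|^2/\theta$ in relative entropy and shifts the $i$-th vector by $\Lambda_iu$. By \eqref{e:gibbs},
\begin{align*}
\log P_\Lambda(A)&\ge-\frac{\|u\|^2}\theta+\sum_iE\log\Pr\left(\sqrt\theta\,\xi_i+\sqrt{1-\theta}\,\zeta_i\in A_i-\Lambda_iu\,\middle|\,\xi\right)\\
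&\ge-\frac{\|u\|^2}\theta+\kappa\sum_i\log\mu(A_i-\Lambda_iu).
\end{align*}
In the second step we used Jensen's inequality to replace conditioning on $\xi$ by conditioning on $\xi_i$, and then applied \eqref{e:borell}. The formula for the shifted Gaussian density and Jensen's inequality give
\[
\log\mu(A_i-w)\ge\log\mu(A_i)+2\re\hat g_i^Hw-\|w\|^2 .
\]
Since $(1/\theta+\kappa r)/\kappa^2\le2\tau$, it follows that
\[
2\re\sum_i\hat g_i^H\Lambda_iv\le\log\frac{P_\Lambda(A)}{P(A)}+\frac1\tau\log\frac1{P(A)}+2\tau\|v\|^2 .
\]
Average over the level sets with weights $P(A)$. By Jensen's inequality, the first term contributes at most $\log\sum_AP_{\Lambda(A)}(A)\le\log|\mathcal E|$.
\end{IEEEproof}

We turn to Lemma~\ref{l:up}. Write $\A,D,C_t,r_j$ for $\A_k,D_k,C_{k,t}(U),r_{k,j}$, and assume that $\A$ is not empty. Define
\begin{equation}\label{e:V}
V_t=D^{1/2}(X_t-\bar X_t)C_t^{-1/2}.
\end{equation}
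Then $E[V_t^HV_t|U]=I-C_t^{-1}$, so $E\|V_t\|^2\le T$. The normalized output is
\[
e_{i,t}=(y_{i,t}-h_{i,t}\bar X_t)C_t^{-1/2}=h_{i,t}D^{-1/2}V_t+z_{i,t}C_t^{-1/2},
\]
and $\ent(y_{i,t}|h_i,U)\le\ent(e_{i,t})+E\log\det C_t$. For $s>0$,
\[
\int_{\mathbb C^T}\exp\left(-\sqrt T\|e\|/s\right)de=\frac{\pi^T(2T)!}{T!}\left(\frac{s^2}T\right)^T\le(2\pi s^2)^T .
\]
Comparing with the corresponding density gives $\ent(e_{i,t})\le T\log(2\pi s^2)+\sqrt T\,E\|e_{i,t}\|/s$. We take $s^2=K^\beta$.

Let $\psi\sim\mathcal{CN}(0,I_T)$ be independent of everything else and put $v_t=V_t\psi/\sqrt T$. Then $E\|v_t\|^2\le1$, and
\[
E\|h_{i,t}D^{-1/2}V_t\|=2\sqrt{T/\pi}\;E|h_{i,t}D^{-1/2}v_t| .
\]
Since $E\|z_{i,t}C_t^{-1/2}\|\le\sqrt T$ and $\ent(z_{i,t})\ge T\log2\pi$, we get
\begin{equation}\label{e:aY}
\sum_{i\in\A}a_i(U)\le N_k\Phi_k(U)+nTN_k(\beta\log K+1)+\frac{2T}{K^{\beta/2}}\sum_{t}\sum_{i\in\A}E|h_{i,t}D^{-1/2}v_t| .
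\end{equation}
Split $h_{i,t}D^{-1/2}v_t=\phi^{\rm near}_{i,t}+\phi^{\rm far}_{i,t}$, where the near part is the sum over the antennas with $r_j\le2\sqrt K$.

\emph{Near antennas.} There are $M_0\le cK$ of them. Let $\mathcal U$ be the set of fourth roots of unity. Every $\phi\in\mathbb C$ satisfies $|\phi|\le\sqrt2\re(\epsilon\phi)$ for some $\epsilon\in\mathcal U$. For $\epsilon\in\mathcal U^\A$, let $w_\epsilon$ be the restriction of $\sum_{i\in\A}\epsilon_ih_{i,t}D^{-1/2}$ to the near antennas. Then
\[
\sum_{i\in\A}|\phi_{i,t}^{\rm near}|\le\sqrt2\,\|v_t\|\max_\epsilon\|w_\epsilon\| .
\]
By \eqref{e:geom}, the entries of each $w_\epsilon$ are independent Gaussians of variance at most $s_0=cK^{\alpha/2}$. Hence $E\exp(\|w_\epsilon\|^2/(2s_0))\le2^{M_0}$, and
\[
E\max_\epsilon\|w_\epsilon\|^2\le2s_0\log\left(4^{N_k}2^{M_0}\right)\le cK^{\beta+2}.
\]
The Cauchy--Schwarz inequality now gives
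\begin{equation}\label{e:near}
\sum_t\sum_{i\in\A}E|\phi_{i,t}^{\rm near}|\le cnK^{1+\beta/2}.
\end{equation}

\emph{Far antennas.} For these, $d_{i,j}\ge(r_j+\sqrt K)/3$, so $\sigma_{i,j}^2\le3^\alpha D_{j,j}$ for all $i\in\A$. Condition on $W$, $\psi$, the seed of $U$, and all $\omega_j$ with $j\notin\A$. The $v_t$ are then functions of $Q_\A$. By a fixed rule applied to $\phi^{\rm far}_{i,t}$, choose $\epsilon_{i,t}\in\mathcal U$ with $|\phi^{\rm far}_{i,t}|\le\sqrt2\re(\epsilon_{i,t}\phi^{\rm far}_{i,t})$. For a given value of $Q_\A$, this choice depends only on $\omega_i$. By \eqref{e:rect}, the level sets of $\Pi=(Q_\A,(\epsilon_{i,t}))$ are therefore product sets.

Apply Lemma~\ref{l:rect} with $\tau=\max\{K,N_k\}$ and the following choices. The vector $g_i$ lists the conjugated entries of $\omega_i$, scaled to unit variance. At the channel coordinate of far antenna $j$ in block $t$, the vector $v$ has the entry $(v_t)_j$, and $\Lambda_i$ has the entry $3^{-\alpha/2}\epsilon_{i,t}\sigma_{i,j}D_{j,j}^{-1/2}$. All other entries of $v$ and $\Lambda_i$ are zero. We have $\log|\mathcal E|\le nN_k\log4$. Averaged over the conditioning, the entropy of $\Pi$ is at most $\sum_{i\in\A}B_i+nN_k\log4$, and $E\|v\|^2\le n$. Hence
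\begin{equation}\label{e:far}
\sum_t\sum_{i\in\A}E|\phi_{i,t}^{\rm far}|\le cnK+\frac cK\sum_{i\in\A}B_i .
\end{equation}
Substituting \eqref{e:near} and \eqref{e:far} in \eqref{e:aY}, with $T/K=1/m$, proves Lemma~\ref{l:up}. \hfill$\blacksquare$

\section{Proof of Lemma \ref{l:low}}\label{a:low}

Write $h,y,J$ for $h_i,y_i,J_i(U)$, and $D,\Phi,C_t$ for $D_k,\Phi_k,C_{k,t}(U)$. We first show that a small $J$ places the input near an affine subspace of low dimension that is cheap to describe. We then show that this is impossible for a stable state.

\subsection{Samples from the posterior}

Let $S^0=S$, and let $S^0,S^1,\dots,S^m$ be conditionally i.i.d. given $(U,h,y)$. Each $(S^l,U,h,y)$ has the law of $(S,U,h,y)$, and all the samples contain the same $Q_i$. Let $X^l_t$ be the input determined by $S^l$. Put $S^{<l}=(S^0,\dots,S^{l-1})$ and $\eta_l=I(S^l;S^{<l}|U,Q_i)$. By data processing,
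\[
J\ge I(S^l;h,S^{<l}|U,Q_i)=\eta_l+I(S^l;h|U,S^{<l}).
\]
Sum over $l=1,\dots,m$. Since $I(h;U,S)=I(h;S)\le B_i$ by \eqref{e:leak}, we obtain
\begin{equation}\label{e:rep}
mJ\ge\sum_{l=1}^m\eta_l+I(h;U,S^0,\dots,S^m)-B_i .
\end{equation}
The feedback is charged only once for all $m$ samples.

Let $\tilde X_t=[X_t^1-X_t^0,\dots,X_t^m-X_t^0]$. Each $y_t-h_tX_t^l$ is standard Gaussian, so $E\|h_t\tilde X_t\|^2\le4mT$. Apply \eqref{e:gibbs} to the law of $h$ given $(U,S^0,\dots,S^m)$ and to its unconditional law, with $f=-\sum_t\|h_t\tilde X_t\|^2$. Evaluating the Gaussian integral and using $\Sigma_i\succeq D$ gives
\begin{equation}\label{e:dv}
I(h;U,S^0,\dots,S^m)\ge\sum_tE\log\det\left(I+\tilde X_t^HD\tilde X_t\right)-4nmT .
\end{equation}

Put $A_{l,t}=D^{1/2}(X_t^l-X_t^0)$. Let $P_{l,t}$ be the orthogonal projection on the span of the columns of $A_{1,t},\dots,A_{l-1,t}$. It is a function of $S^{<l}$ and has rank at most $K$. By successive Schur complements,
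\begin{align*}
\det\left(I+\tilde X_t^HD\tilde X_t\right)
&=\prod_{l=1}^m\det\Big(I_T+A_{l,t}^H\big(I+\textstyle\sum_{l'<l}A_{l',t}A_{l',t}^H\big)^{-1}A_{l,t}\Big)\\
&\ge\prod_{l=1}^m\det\left(I_T+A_{l,t}^H(I-P_{l,t})A_{l,t}\right).
\end{align*}
Combining this with \eqref{e:rep} and \eqref{e:dv}, there is an index $l$ such that
\begin{equation}\label{e:J}
J\ge\eta_l+\Psi-4nT-\frac{B_i}m,\qquad
\Psi=\sum_tE\log\det\left(I_T+A_{l,t}^H(I-P_{l,t})A_{l,t}\right).
\end{equation}
It remains to bound $\delta=\Phi(U)-\Psi$.

\subsection{An extension that tests stability}

The pair $(U,S^l)$ has the law of $(U,S)$. We can thus generate $G'$ from $(U,S)$, with a fresh seed, so that $(U,S,G')$ has the law of $(U,S^l,S^{<l})$. Then
\begin{equation}\label{e:G1}
I(S;G'|U)\le\eta_l+B_i .
\end{equation}
Let $X'_t$ and $P_t$ be the functions of $G'$ that correspond to $X^0_t$ and $P_{l,t}$. Define $V_t$ by \eqref{e:V}, and define $V_t'$ by the same formula with $X_t'$ in place of $X_t$. The pair $(U,X_t')$ has the law of $(U,X_t)$, so $E\|V_t'\|^2\le T$. The positive definite matrices
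\[
\Gamma_t=C_t^{-1}+(V_t-V_t')^H(I-P_t)(V_t-V_t')
\]
therefore satisfy
\begin{equation}\label{e:Gamma}
E\tr\Gamma_t\le5T,\qquad\sum_tE\log\det\Gamma_t=-\delta .
\end{equation}

Choose an $M\times K$ matrix $O_t$, as a function of $G'$, whose nonzero columns form an orthonormal basis of the range of $P_t$. Let $Z_t\in\mathbb C^{K\times T}$ and $Z_t'\in\mathbb C^{2T\times T}$ have fresh independent $\mathcal{CN}(0,1)$ entries. Let $G''$ consist of the matrices
\[
Y_t=\sqrt K\,O_t^HV_t+Z_t\Gamma_t^{1/2},\qquad Y_t'=Z_t'\Gamma_t^{1/2},\qquad t\le n .
\]
The first describes the input inside the subspace, and the second describes the matrix $\Gamma_t$. We set $G=(G',G'')$.

\emph{The cost of $G''$.} Given $(S,U,G')$, the $K+2T$ rows of block $t$ are independent Gaussian vectors. The mutual information is at most their expected relative entropy with respect to independent standard Gaussian rows:
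\begin{align}
I(S;G''|U,G')&\le\sum_tE\left[K\|V_t\|^2+(K+2T)\left(\tr\Gamma_t-T-\log\det\Gamma_t\right)\right]\nonumber\\
&\le13nKT+3K\delta .\label{e:G2}
\end{align}
Here we used \eqref{e:Gamma}, the bound $K+2T\le3K$, and the fact that $\tr\Gamma_t-T-\log\det\Gamma_t\ge0$.

\emph{The decrease of $\Phi$.} From $(U,G)$ we can compute
\[
\hat V_t=(I-P_t)V_t'+\frac{O_tY_t}{\sqrt K},\qquad\hat\Gamma_t=\frac{Y_t'^HY_t'}{2T}.
\]
The error $V_t-\hat V_t=(I-P_t)(V_t-V_t')-O_tZ_t\Gamma_t^{1/2}/\sqrt K$ is a sum of two terms with orthogonal column spaces. Therefore
\[
\Theta_t\triangleq C_t^{-1}+(V_t-\hat V_t)^H(V_t-\hat V_t)\preceq\Gamma_t^{1/2}\left(I+\frac{Z_t^HZ_t}K\right)\Gamma_t^{1/2}.
\]
Using $\bar X_t+D^{-1/2}\hat V_tC_t^{1/2}$ as an estimate of $X_t$ shows that $C_{k,t}(U,G)\preceq C_t^{1/2}E[\Theta_t|U,G]\,C_t^{1/2}$. The tangent bound for the concave function $\log\det$ at $\hat\Gamma_t$ gives
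\[
E\log\det E[\Theta_t|U,G]\le E\log\det\hat\Gamma_t+E\tr(\hat\Gamma_t^{-1}\Theta_t)-T .
\]
By Jensen's inequality, $E\log\det\hat\Gamma_t\le E\log\det\Gamma_t$. A standard complex Gaussian $p\times T$ matrix $Z$ with $p>T$ satisfies $E(Z^HZ)^{-1}=I/(p-T)$ \cite{tv}. Hence
\[
E\tr(\hat\Gamma_t^{-1}\Theta_t)\le2T\,E\tr\left((Z_t'^HZ_t')^{-1}\left(I+\frac{Z_t^HZ_t}K\right)\right)=4T .
\]
Summing over $t$ and using \eqref{e:Gamma},
\begin{equation}\label{e:drop}
\Phi(U,G)\le\Phi(U)-\delta+3nT .
\end{equation}

Now substitute \eqref{e:G1}, \eqref{e:G2} and \eqref{e:drop} in the stability condition \eqref{e:stable}:
\[
\delta\le3nT+1+\frac{\eta_l+B_i}{6K}+\frac{13}6nT+\frac\delta2 .
\]
Since $K\ge m\ge1$ and $nT\ge1$, this implies $\delta\le13nT+\eta_l+B_i/m$. Inserting $\Psi=\Phi(U)-\delta$ in \eqref{e:J} gives $J\ge\Phi(U)-17nT-2B_i/m$, which proves Lemma~\ref{l:low}. \hfill$\blacksquare$

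\end{document}
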